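# Exact fluctuation-dissipation ratios in the low-temperature aging of the Edwards-Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two coupled copies of the two-dimensional Edwards-Anderson spin glass suggest that different observables share one fluctuation-dissipation ratio (FDR) already in the pre-asymptotic aging regime. We solve this problem exactly in the limit $T\to0$ with $T\ln t_w$ fixed, on a lattice of arbitrary finite size in dimension $d\ge2$. Correlations and responses obey simple aging, and the FDR is a rational function of $t/t_w$ with tail $\kappa\,t_w/t$. At every coupling between the copies, $\kappa$ is positive for the spins and negative for the energy. At weak coupling we express the cross FDR through the direct functions and prove that the two FDRs differ: the ratio of direct to cross tends to zero at least as fast as $1/\ln(t/t_w)$.

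## I. Introduction

An aging glass violates the fluctuation-dissipation theorem. Let $\chi(t,t_w)$ be the response at time $t$ to a field switched on at time $t_w$, and $B(t,t_w)$ the corresponding decorrelation. The violation is measured by

$$X(t,t_w)=T\,\frac{\partial\chi/\partial t_w}{\partial B/\partial t_w}.\tag{1}$$

In the asymptotic regime of mean-field models, $X$ is the same for all observables at given times, and $T/X$ acts as a temperature [1]. Under a stochastic stability assumption, the asymptotic $X$ of a short-range system equals the integrated equilibrium overlap distribution $x(q)$ [2].

Experiments and simulations do not reach this regime, so it matters whether these properties hold earlier. Barrat and Berthier [3] found that $X$ at finite time matches $x(q)$ at finite size in the two-dimensional Edwards-Anderson (EA) model. Large simulations support a similar correspondence in three dimensions [4]. Franz, Lecomte and Mulet [5] coupled two copies of the two-dimensional model. They found numerically that the FDR of a cross correlation between the copies coincides with the usual, direct one after a short transient.

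Kurchan [6] later argued, assuming a scaling form and using a long chain of coupled sublattices, that a common FDR must be constant within each time scale. Observable-dependent FDRs are known for trap models [7], critical dynamics [8] and a single activated process [9]. Negative FDRs were derived for kinetically constrained models and predicted to be generic in activated aging [10]. To our knowledge, the aging FDR has not been derived from the microscopic dynamics of the EA model in $d\ge2$.

We give such a derivation for the model and observables of [5], with no scaling assumption. The limit is $T\to0$ at fixed $b=T\ln t_w$ and fixed lattice size, so the waiting time diverges while the system remains out of equilibrium. Two ingredients are familiar: spanning trees describe low-temperature Markov chains [11], and a broad distribution of barriers produces logarithmic simple aging [12].

Section II defines the observables. Section III derives the aging laws and compares the FDRs, and Section IV draws the conclusions.

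## II. Definition of the observables

Take a periodic lattice of side $L\ge6$ in dimension $d\ge2$, with $N=L^d$ sites, and

$$H=-\sum_{\alpha=1,2}\sum_{\langle ij\rangle}J^\alpha_{ij}S^\alpha_iS^\alpha_j-\sum_iK_iS^1_iS^2_i .\tag{2}$$

The $J^\alpha_{ij}$ are independent standard Gaussians, and $K_i=\pm K$ with independent fair signs. In each copy one spin, chosen uniformly and independently, is held at $+1$. This choice is part of the disorder. It removes the global reversal, which on a finite lattice would equilibrate in a small but $T$-independent fraction of samples.

The initial law $p_0$ is uniform. A flip that costs energy $E$ occurs at the Glauber rate $1/(1+e^{E/T})$.

Let $A$ and $V$ be functions of the configuration, possibly polynomial in the couplings. With the perturbation $H\to H-hV$ acting from $t_w$ on, set

$$B(t,t_w)=\tfrac12\,\overline{\langle[A(t)-A(t_w)][V(t)-V(t_w)]\rangle},\qquad
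\chi(t,t_w)=\partial_h\overline{\langle A(t)\rangle}\big|_{h=0}.\tag{3}$$

Brackets average over the dynamics and the bar over the disorder. We use three choices.

- The *direct* functions have $A=V=S_i^\alpha$, averaged over $i$ and $\alpha$. Then $B=1-C$, where $C$ is the spin autocorrelation.
- The *cross* functions have $A=K_iS_i^\alpha$ and $V=S_i^{3-\alpha}$, averaged in the same way. This gives the function $B_{cross}$ of [5].
- The *energy* functions have $A=V=H$.

For small $K$ the cross functions are convolutions of the direct functions at $K=0$, as noted in [5]. Put $R(t,u)=-\partial_u\chi(t,u)$, with $\chi=R=0$ for $u>t$, and regard $B$ as symmetric in its arguments. At fixed $T$,

$$\chi_{cross}=K^2\int_{t_w}^tR(t,u)\,\chi(u,t_w)\,du+O(K^4),\tag{4}$$

$$B_{cross}=K^2\int_0^t[R(t,u)-R(t_w,u)]\,[B(t_w,u)-B(t,u)]\,du+O(K^4).\tag{5}$$

Indeed, to first order each copy responds linearly to the fields $K_jS_j(u)$ produced by an independent trajectory of the other. The average over the signs keeps only $j=i$ and removes odd powers of $K$. The remaining disorder average factorizes and is translation invariant. The expansions may be differentiated in $t_w$, since the state space is finite.

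## III. Results and discussion

### A. The aging laws

Fix $b>0$, not an integer multiple of $K$. From now on **times are measured in units of $e^{b/T}$**.

Call a configuration $m$ a *well* if every single-flip path from $m$ to a lower configuration reaches an energy of at least $H(m)+b$. The well is *critical* if the highest point $\xi(m)$ of one such path has energy exactly $H(m)+b$.

In the space of the $J$'s, the equations $H(\sigma)=H(\sigma')$ with $\sigma\ne\sigma'$ define finitely many *tie planes*. The equations $\ell\equiv H(\sigma)-H(\sigma')=b$ define the *barrier planes*. Each such difference is a nonconstant affine function of the $J$'s, with coefficients $0,\pm2$ and constant term in $2K\mathbb Z$. By the condition on $b$, no barrier plane is a tie plane, and each barrier plane has a unique $\ell$.

At a generic point of a barrier plane we construct below a *slow chain* on the wells, with generator $G$ and initial law $\nu$. Critical wells jump to strictly lower wells, and the other wells are absorbing. Let $m_0$ and $m_\infty$ be its first and last states, and put

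$$\delta V=V(\xi(m_0))-V(m_0),\qquad \Delta A=A(m_\infty)-A(m_0),$$

both being zero if $m_0$ is not critical. With $\mathbb E$ the average over the slow chain, define

$$[\![F]\!]=\overline{\sum_{\text{barrier planes}}\delta(\ell-b)\,\mathbb E F}.$$

**Theorem 1.** *Let $T\to0$ at fixed $0<t_w<t$, and put $v=\ln(t/t_w)$. For every $K$ and every pair $A,V$,*

$$B/T\to\chi_0+g(v),\qquad \chi\to\chi_0+\int_0^v r(v')\,dv',\tag{6}$$

*locally uniformly and together with the $t_w$-derivatives. Here $\chi_0$ is a constant and $g(0)=0$. The functions $g'$ and $r$, determined by (15) and (16), are rational in $e^{-v}$, with no pole for $0\le e^{-v}\le1$. As $v\to\infty$,*

$$r(v)=ae^{-v}+O(e^{-2v}),\quad g'(v)\to\gamma,\qquad a=[\![\delta V\Delta A]\!],\quad\gamma=\tfrac12[\![\Delta V\Delta A]\!].\tag{7}$$

*Hence $X\to r/g'$ wherever $g'\neq0$. If $\gamma\ne0$, this limit is $(\kappa+o(1))\,t_w/t$ for large $t/t_w$, with*

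$$\kappa=2\,\frac{[\![\delta V\,\Delta A]\!]}{[\![\Delta V\,\Delta A]\!]}.\tag{8}$$

The proof has four steps. We normalize $|A|,|V|\le1$. Undoing this multiplies the bounds by a polynomial in the couplings, which is harmless under the Gaussian average. Constants $M$ may depend on $L$ and $d$, but not on $T$ or the couplings.

**Step 1: spanning trees.** Write $h=Ty$ and $\pi(\sigma)=e^{-H(\sigma)/T+yV(\sigma)}$. Let $Q_y$ be the generator and $P_y(\tau)=e^{\tau Q_y}$.

Join configurations that differ by one flip by an edge of weight $[\pi(\sigma)^{-1}+\pi(\sigma')^{-1}]^{-1}$. Join each $\sigma$ to an extra vertex $*$ by an edge of weight $ze^{-b/T}\pi(\sigma)$. In a spanning tree, the *root* of $\sigma$ is the last configuration on its path to $*$. The matrix-forest theorem [13] states that

$$\mathcal G_y(z)_{\sigma\sigma'}\equiv[z(z-Q_y)^{-1}]_{\sigma\sigma'}=Z_{\sigma\sigma'}/Z .$$

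Here $Z$ is the sum over spanning trees of the product of edge weights, and $Z_{\sigma\sigma'}$ is restricted to trees in which $\sigma$ has root $\sigma'$.

At $y=0$, $Z$ is a positive multiple of $\prod_j(z+\mu_j)$, where the eigenvalues $\mu_j$ of $-Q_0$ are nonnegative by detailed balance. Thus $|Z(z)|\ge Z(|z|)/M$ for $|\arg z|\le3\pi/4$. A complex $y$ changes each tree weight by a factor $1+O(y)$. In this sector, and for $y$ in a small fixed disc, we therefore have

$$|\mathcal G_y(z)_{\sigma\sigma'}|\le M\,\mathcal G_0(|z|)_{\sigma\sigma'}\le M .\tag{9}$$

We return to real time through

$$P_y(\tau)=\frac1{2\pi i}\int_\Gamma e^{\zeta}\,\mathcal G_y(\zeta/\tau)\,\frac{d\zeta}{\zeta},\tag{10}$$

where $\Gamma$ consists of the rays $\arg\zeta=\pm3\pi/4$, $|\zeta|\ge1$, joined by the unit arc through $1$. So $P_y(\tau)$ is bounded and holomorphic in $y$, uniformly in $\tau$. By the theorems of Cauchy and Vitali, limits of $\mathcal G$ found for real $y$ and $z>0$ pass to $P_y$ and $\partial_yP_y$, locally uniformly in $\tau>0$.

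Define the *level* of a flip edge as the larger of its two energies, and that of the edge $\sigma*$ as $H(\sigma)+b$. At $y=0$ each weight is within a factor 2 of $e^{-\text{level}/T}$, times $z$ for edges to $*$.

**Step 2: samples far from the planes.** Let $T\omega$ be the smallest of $b$, $|H(\sigma)-H(\sigma')|$ and $|H(\sigma)-H(\sigma')-b|$ over $\sigma\neq\sigma'$. We claim that

$$\begin{aligned}|P_y(\tau)_{\sigma\sigma'}|&\le M(1+1/\tau)\,e^{-\omega}&&\text{if $\sigma'$ is not a well},\\ |P_y(\tau)_{m\sigma'}|&\le M(1+\tau)\,e^{-\omega}&&\text{if $m$ is a well and }\sigma'\ne m.\end{aligned}\tag{11}$$

For the first bound, take a path from $\sigma'$ to a lower $\sigma''$ with levels at most $H(\sigma')+b-T\omega$. Remove the edge $\sigma'*$ from a tree that contains it. If $\sigma''$ lies in the detached part, reconnect with $\sigma''*$. Otherwise reconnect with an edge of the path that leaves this part. For $z>0$ the weight grows by a factor of at least $\frac12e^\omega\min(1,1/z)$.

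For the second bound, suppose $m$ has root $\sigma'\ne m$. If $\sigma'$ is higher than $m$, replace $\sigma'*$ by $m*$. If it is lower, the tree path from $m$ contains a flip edge of level at least $H(m)+b+T\omega$, and we replace that edge by $m*$. The weight grows by a factor of at least $e^\omega\min(1,z)$.

Each resulting tree has boundedly many preimages, so (9) and (10) give (11). Thus, up to an error $Me^{-\omega}$, the system is in a well at $t_w$ and in the same well at $t$, with or without the field. For a single sample, and $t_w\le t$ in a compact subset of $(0,\infty)$,

$$|B|+T|\chi|\le Me^{-\omega}.\tag{12}$$

**Step 3: samples near one plane.** Fix a point lying on exactly one plane. Move it along the normal so that the equation of the plane is missed by $Tw$, and let $T\to0$. Only the spanning trees of minimal total level survive.

*Tie plane.* No flip edge has the same level as an edge to $*$. All minimal trees therefore contain the same number of edges to $*$, and $z$ cancels. Hence $P_y(\tau)$ tends to an idempotent stochastic matrix independent of $\tau$.

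The recurrent classes of this matrix do not depend on $y$, because $y$ changes tree weights by bounded factors. By detailed balance, the matrix resamples each class with its Gibbs weights. So $B$ and $T\chi$ have the same time-independent limit: the covariance of $A$ and $V$ within a class, averaged over classes.

*Barrier plane.* All energies are distinct, and $\ell=b+Tw$. Minimal trees are built by adding edges in order of increasing level (Kruskal's algorithm), with independent choices at different levels. Call a configuration *attached* once it is connected to $*$.

At level $H(\xi)$ the flip edges from $\xi$ to its lower neighbours become available, and one is chosen uniformly toward each adjacent component. If $\xi$ has attached lower neighbours, then $\xi$ and the adjacent unattached components inherit the root of one of them, chosen uniformly. The edge $m*$ can be used only if $m$ is unattached just below level $H(m)+b$, that is, only if $m$ is a well.

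The two kinds of edge compete only when $m$ is critical and $\xi=\xi(m)$. In that case let $\xi$ have $k$ edges into the component of $m$ and $k'$ edges to attached neighbours. Relative to one of these edges, $m*$ has weight

$$\eta=z\,e^{w-y\,\delta V(m)},\qquad \delta V(m)=V(\xi)-V(m).$$

The three ways to connect $m$, $\xi$ and $*$ have weights $kk'$, $k\eta$ and $k'\eta$. For a function $f$, let $\varphi=\lim\mathcal G_yf$, and let $\bar\varphi$ be its mean over the $k'$ attached neighbours. Summing over the three ways gives

$$\varphi(m)=\frac{\eta f(m)+\theta_m\bar\varphi}{\eta+\theta_m},\qquad
\varphi(\xi)=\frac{k\varphi(m)+k'\bar\varphi}{k+k'},\qquad\theta_m=\frac{kk'}{k+k'} .\tag{13}$$

For a noncritical well, $\varphi(m)=f(m)$.

By induction on the level, $\varphi(\sigma)=\sum_m\Pi_{\sigma m}\varphi(m)$, where $\Pi$ is a stochastic projection on the wells, independent of $z$, $w$ and $y$. Likewise $\bar\varphi=\sum_{m'}p_{mm'}\varphi(m')$, with $m'$ lower than $m$. Define the slow chain by $\nu=p_0\Pi$ and

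$$Gf(m)=\theta_m\sum_{m'}p_{mm'}[f(m')-f(m)]$$

for critical $m$, with $Gf(m)=0$ otherwise. Then (13) is the resolvent equation of $e^{-w}e^{y\delta V}G$, where $\delta V$ acts as a diagonal matrix. Therefore

$$P_y(\tau)\to\Pi\exp\!\big(\tau e^{-w}e^{y\,\delta V}G\big).\tag{14}$$

**Step 4: the disorder average.** Samples with $T\omega=b$ contribute $O(e^{-b/T})$. Assign every other sample to the plane that determines $\omega$, so that $|w|=\omega$. The Gaussian measure factorizes into a Gaussian along the plane and $T\,dw$ times a bounded density. In particular $\overline{e^{-\omega}}=O(T)$, and by (12) dominated convergence applies to $B/T$ and $\chi$.

The tie planes give the same constant $\chi_0$ in both. On a barrier plane we must integrate over $w$ the functions of the slow chain, run at speed $\lambda=e^{-w}$.

Let the slow chain jump at times $\tau_j$, with increments $\Delta_jA$ and $\Delta_jV$. Jumps $j$ and $l$ both fall in $(\lambda t_w,\lambda t)$ for a set of $w$ of length $(v-|\ln(\tau_j/\tau_l)|)_+$. Hence

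$$g(v)=\tfrac12\Big[\!\Big[\sum_{j,l}\Delta_jA\,\Delta_lV\,\big(v-|\ln(\tau_j/\tau_l)|\big)_+\Big]\!\Big].\tag{15}$$

Differentiating (14) in $y$ by Duhamel's formula gives the response in (6), with

$$r(v)=\rho\,\Big[\!\Big[\int_0^\infty\nu\,e^{\lambda\rho G}\,\delta V\,G\,e^{\lambda(1-\rho)G}A\;d\lambda\Big]\!\Big],\qquad\rho=e^{-v}.\tag{16}$$

Only finitely many slow chains occur, and each $G$ is triangular. The integrand in (16) is a sum of polynomials times $e^{-\lambda[\rho\theta_m+(1-\rho)\theta_{m'}]}$, with $m$ and $m'$ critical. The integral is thus rational in $\rho$ and regular on $[0,1]$. At $\rho=0$ it equals $\mathbb E[\delta V\Delta A]$.

The derivative of (15) is a finite combination of probabilities that $\rho(\tau_l-\tau_j)<(1-\rho)\tau_j$, with $j\le l$. Given the sequence of wells, $\tau_j$ and $\tau_l-\tau_j$ are independent sums of exponential variables. These probabilities are therefore rational in $\rho$ and bounded, and they tend to 1 as $\rho\to0$. This proves (7).

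It remains to differentiate the limits. For a real sum $f(t)=a_0+\sum_{j=1}^na_je^{\lambda_jt}$ with real exponents, on an interval $I$, Borwein and Erdélyi [14] proved

$$|f'(t)|\le\frac{2n-1}{\operatorname{dist}(t,\partial I)}\,\sup_I|f| .\tag{17}$$

By detailed balance, the $B$ of a single sample is such a sum in either time, with $n$ bounded. Its $\chi$ is a limit of such sums, namely of difference quotients in $y$. Applying (17) twice and averaging (12) bounds the first and second derivatives of $B/T$ and $\chi$, uniformly in $T$. So (6) holds locally uniformly, together with the first derivatives. ∎

### B. Spins, energy and statics

Let $U$ be the set of spins flipped between $m_0$ and its saddle, and $D$ the set flipped between $m_0$ and $m_\infty$.

**Corollary.** *For every $K$, including the value $K=1/2$ of [5],*

$$\kappa_{direct}=\frac{2[\![\,|U\cap D|\,]\!]}{[\![\,|D|\,]\!]}\in(0,2],\qquad
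\kappa_{energy}=\frac{2b\,[\![\Delta H]\!]}{[\![(\Delta H)^2]\!]}<0 .\tag{18}$$

*The direct amplitude $a$ is bounded below by a positive constant independent of $L$.*

*Proof.* For a spin $S$, both $\delta S$ and $\Delta S$ are either $0$ or $-2S(m_0)$. This gives $a=2[\![|U\cap D|]\!]/N$ and $\gamma=[\![|D|]\!]/N$. For the energy, $\delta H=b$ and $\Delta H<0$ whenever $m_0$ is critical. It suffices to bound $a$ from below, and all its contributions are nonnegative.

Take adjacent spins $i,j$ in copy 1. Tie each of their other neighbours in that copy to the next spin outward by a strong ferromagnetic bond. Tie $S_i^2$ to $S_j^2$ in the same way. Keep the other bonds of these tied spins bounded, so that flipping one of them from the all-plus state costs more than $b+1$. Require the two held spins to lie elsewhere.

If the tied spins start at $+1$, they stay there up to time $t$ with probability tending to one. They exert fixed fields $h_i,h_j$ on the pair. Choose $0<h_j<h_i$, on the barrier plane $2(J^1_{ij}-h_i)=b$, and start the pair in $(-,-)$. It passes through $(+,-)$ to $(+,+)$ on the slow time scale and remains there, so $i\in D$. Also $U=\{i\}$, because $\ell$ determines $U$.

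These conditions involve a bounded number of couplings and spins, so their weight is bounded below uniformly in $L$. The $N$ choices of $i$ give distinct planes. ∎

The direct FDR also differs from the static one at every fixed size $L'$. As $T\to0$, the Gibbs measure at that size concentrates on its unique ground state, so $x_{L'}(q)\to0$ uniformly for $q<1$. In the dynamics $C(t,t_w)<1$, while $X$ has a positive limit for large $t/t_w$. No bounded choice of $L'$ can therefore give $X=x_{L'}(C)$. This mismatch concerns the part of the fluctuation-dissipation plot where $1-C=O(T)$.

### C. The cross FDR

Now let $\chi_0$, $r$, $g$, $a$ and $\gamma$ refer to the direct functions at $K=0$. Extend $g$ as an even function, and put $\chi_\infty=\chi_0+\int_0^\infty r$.

**Theorem 2.** *Let $K\to0$ and then $T\to0$. For every $b>0$, and wherever the denominator is nonzero,*

$$X_{cross}\to\frac{2\chi_0\,r(v)+\int_0^v r(v')\,r(v-v')\,dv'}{2\chi_0\,g'(v)+\int_0^\infty r(v')\,[g'(v+v')+g'(v-v')]\,dv'} .\tag{19}$$

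*As $t/t_w\to\infty$,*

$$\lim_{T\to0}\,\lim_{K\to0}\frac{X}{X_{cross}}=\frac{2\chi_\infty/a+o(1)}{\ln(t/t_w)}\longrightarrow0 .\tag{20}$$

*Proof.* We take the limit of the coefficients of $K^2$ in (4) and (5), applying Steps 1–4 to a single copy. Theorem 1 does not cover $u$ close to $0$, $t_w$ or $t$, so these regions need separate estimates.

*Bounds.* The functions of a single sample are exponential polynomials in $u$, with real exponents and boundedly many terms. By Rolle's theorem they have boundedly many intervals of monotonicity. Their total variation is thus at most $M$ times their oscillation.

For $u\le t_w/2$ we have

$$T[\chi(t,u)-\chi(t_w,u)]=p_0P_0(u)\,\partial_y\big\{P_y(t_w-u)[P_y(t-t_w)-1]\big\}A\,\big|_{y=0},\tag{21}$$

which is $O(e^{-\omega})$ by (11). For larger $u$ we use (12). Hence, for each sample,

$$\int_0^t|R(t,u)-R(t_w,u)|\,du\le Me^{-\omega}/T .$$

The triangle inequality gives $|B(t_w,u)-B(t,u)|\le B(t,t_w)$. A pair of samples therefore contributes at most $Me^{-\omega-\omega'}/T^2$ to $\chi_{cross}/K^2$ and to $B_{cross}/(K^2T)$, and this bound has average $O(1)$.

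These contributions are derivatives in the real parameters $K_i$ and $y$ of a reversible dynamics, so (17) applies to them. As in Step 4, it is enough to find their limits up to terms independent of $t_w$.

*End regions.* Call a quantity *small* if it vanishes when $T\to0$ and then $\epsilon\to0$. By dominated convergence, it suffices to check this for samples near one plane.

Near a barrier plane, $P_y(\epsilon)-\Pi$ is small by (14). Since $P_y(\tau)P_y(\epsilon)=P_y(\tau+\epsilon)$ and $P_y(\tau)$ is bounded,

$$P_y(\tau)\Pi-\Pi\quad\text{and}\quad\Pi P_y(\tau)-\Pi\quad\text{are small, uniformly for }0\le\tau\le\epsilon.\tag{22}$$

For $u<\epsilon$, the oscillation of (21) is small. Near a tie plane, (21) itself tends to zero. Near a barrier plane, the limit of the braces carries a left factor $\Pi$, which absorbs $P_0(u)$ by (22). This region therefore makes a small contribution to $B_{cross}/(K^2T)$.

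Near $u=t_w$ there is a term in which both factors vary rapidly:

$$F(t_w)=T^{-1}\int_{t_w-\epsilon}^{t_w}R(t_w,u)\,B(t_w,u)\,du .$$

At a fixed lag $t_w-u$, the functions $T\chi(t_w,u)$ and $B(t_w,u)$ of a sample depend on $t_w$ only through the law at time $u$. Near a tie plane this law has a limit independent of $u$. Near a barrier plane both functions are small, by (22).

Changing $t_w$ thus changes the averaged $\chi$ and $B/T$ by small amounts, both uniformly in the lag and in total variation. So it changes $F$ by a small amount. The analogous term $F(t)$ does not depend on $t_w$.

In all the other terms from these two windows, one factor converges uniformly. The windows $t-\epsilon<u<t$ and $t_w-\epsilon<u<t_w$ carry masses of $R(t,\cdot)$ and $R(t_w,\cdot)$ equal to $\chi_0$, up to small errors. Near $u=t_w$, $R(t,u)$ is bounded and contributes $O(\epsilon)$.

*The limit.* Using Theorem 1 outside the end regions, we obtain, up to terms independent of $t_w$,

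$$\frac{\chi_{cross}}{K^2}\to2\chi_0\int_0^vr+\int_0^vdv'\,r(v')\int_0^{v-v'}r,$$

$$\frac{B_{cross}}{K^2T}\to2\chi_0\,g(v)+\int_0^\infty r(v')\,[g(v+v')+g(v-v')]\,dv' .$$

Differentiation gives (19). By (7), its numerator is $a^2ve^{-v}+O(e^{-v})$. Its denominator tends to $2\gamma\chi_\infty$, because $g'$ is bounded and $r$ is integrable. The direct FDR behaves as $ae^{-v}/\gamma$, with $a,\gamma>0$ by the Corollary. This gives (20). ∎

The logarithm has a simple origin. A field applied to one copy at $t_w$ can be relayed to the other at any intermediate time $u$. The relay has weight about $(a/t)(a/u)\,du$, so every decade contributes equally. The cross correlation has no such enhancement.

Equation (19) also suggests why the difference is hard to see. As an illustration, keep only slow chains with a single jump. Then $r=ae^{-v}$ and $g=\gamma|v|$, so

$$X=\frac a\gamma\,\frac{t_w}t,\qquad\frac{X_{cross}}X=\frac{2\chi_0+a\ln(t/t_w)}{2\chi_0+2a(1-t_w/t)} .$$

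For $1\le t/t_w\le7$, this $X$ changes by a factor of seven, while the ratio stays within $0.16\,a/\chi_0$ of one. Two FDRs can thus follow each other closely without being equal.

## IV. Conclusions

We have obtained the exact low-temperature aging correlations and responses of the coupled EA model, for arbitrary observables. The amplitude of the FDR is set by the change of the perturbing observable on the way to a saddle, relative to its change over the whole relaxation.

In this regime the dynamics has no common effective temperature. Spins and energy have FDRs of opposite sign at large $t/t_w$, at every coupling. At weak coupling the cross and direct FDRs differ by an unbounded factor. The coincidence reported in [5] is therefore not a general law of pre-asymptotic aging, even at arbitrarily long waiting times. This is compatible with approximate agreement at the simulated values $T=0.43$ and $K=1/2$, and it does not bear on the limit $t_w\to\infty$ at fixed $T$ considered in [2,6].

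Two questions remain open. We take $T\to0$ at fixed $L$, and although the aging response stays bounded away from zero as $L$ grows, we have not proved that the two limits commute. At fixed $K$, Theorem 1 gives both the cross and the direct FDR, but we have proved that they differ only when $K\to0$ is taken first.

## References

[1] L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. **71**, 173 (1993); L. F. Cugliandolo, J. Kurchan and L. Peliti, Phys. Rev. E **55**, 3898 (1997).

[2] S. Franz, M. Mézard, G. Parisi and L. Peliti, Phys. Rev. Lett. **81**, 1758 (1998); J. Stat. Phys. **97**, 459 (1999).

[3] A. Barrat and L. Berthier, Phys. Rev. Lett. **87**, 087204 (2001).

[4] M. Baity-Jesi et al. (Janus Collaboration), Proc. Natl. Acad. Sci. USA **114**, 1838 (2017).

[5] S. Franz, V. Lecomte and R. Mulet, arXiv:cond-mat/0309194.

[6] J. Kurchan, arXiv:2101.12702; see also S. Franz and J. Kurchan, arXiv:2207.05720.

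[7] S. Fielding and P. Sollich, Phys. Rev. Lett. **88**, 050603 (2002).

[8] P. Calabrese and A. Gambassi, J. Stat. Mech. P07013 (2004).

[9] A. Pérez-Madrid, D. Reguera and J. M. Rubí, arXiv:cond-mat/0210089.

[10] P. Mayer, S. Léonard, L. Berthier, J. P. Garrahan and P. Sollich, Phys. Rev. Lett. **96**, 030602 (2006).

[11] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, 1984), Ch. 6; M. Cameron, Netw. Heterog. Media **9**, 383 (2014).

[12] A. Amir, Y. Oreg and Y. Imry, Phys. Rev. Lett. **103**, 126403 (2009).

[13] P. Chebotarev and E. Shamis, Autom. Remote Control **58**, 1505 (1997).

[14] P. Borwein and T. Erdélyi, J. Reine Angew. Math. **476**, 127 (1996).
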